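# Quantum limit to the interference of independent lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two lasers with no optical coherences nevertheless produce interference fringes. We find how long the fringes can last when each laser is incoherently pumped and stores on average $\mu$ quanta. For a squared visibility $1-\varepsilon$, the greatest number $N$ of photons that each can contribute has $\ln N$ of order $(\varepsilon\mu^2)^{1/3}$. We prove this limit without assuming any form for the gain, output coupling or phase noise, and construct a source with exactly Poissonian output that attains it. If the source and its beam can be described by a mixture of coherent states, as for a cascade of linear amplifiers, the attainable limit falls to order $(\varepsilon\mu)^{1/2}$. A sufficiently long-lived fringe can therefore exclude every coherent state description of the interior of a laser, even when the beam itself is a mixture of coherent states.

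## 1. Introduction

Laser light is commonly represented by a coherent state whose phase is fixed but unknown. Mølmer [1] argued that this is a fiction, since incoherent pumping cannot create off-diagonal elements in the photon number basis. He showed that two cavities in number states still interfere, because the detections themselves establish a relative phase. This process was studied further in [3, 4], and Pegg [5] showed that a coherent output need not indicate a coherent state inside the cavity.

Pegg and Jeffers [2] removed the assumption that the cavity field has a state of its own. They allowed arbitrary entanglement of the field with the atoms and the pump, and derived the correlation between the first two photons detected. Their treatment is restricted to times much shorter than the phase diffusion time. It leaves open how long the interference can continue once every emitted photon has to be replaced by an incoherent pump.

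The closest answers concern the coherence $\mathfrak C$, the mean photon number of the most populated mode of the beam. For a standard laser storing $\mu$ quanta, $\mathfrak C$ is of order $\mu^2$. Baker *et al.* [6] proved that $\mathfrak C=O(\mu^4)$ for any source whose beam resembles a phase-diffusing coherent state, and this condition was weakened in [7]. Ostrowski *et al.* [8] recently dropped it altogether and obtained $\mathfrak C\sim e^{4\mu}$ from a cascade of linear amplifiers. Without the condition, no general limit in terms of $\mu$ appears to be known. Moreover, $\mathfrak C$ does not say what fraction of the light is in the favoured mode, and it is this fraction that controls the fringes.

In this paper we determine the limit. Let two independent sources each emit $N$ photons on average, in beams no more bunched than thermal light. Let the fringe accumulated over the whole run have visibility $V$, with $V^2\ge1-\varepsilon$. Take $0<\varepsilon\le1/2$, with $N$ at least $\varepsilon^{-2}$ and larger than an absolute constant. We show that the least number of quanta that each source must store is

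$$\mu_{\min}\asymp\frac{(\ln N)^{3/2}}{\sqrt\varepsilon},\tag{1}$$

where $\asymp$ means that the ratio of the two sides lies between positive absolute constants. For sources that admit a coherent state description, including the cascades of [8] with any choice of parameters, the least number is instead

$$\mu_{\min}^{\rm coh}\asymp\frac{(\ln N)^{2}}{\varepsilon}.\tag{2}$$

At fixed visibility our source therefore supplies $\exp[\Theta(\mu^{2/3})]$ photons. No source can improve the exponent $2/3$, and no such cascade can exceed the exponent $1/2$. We also show that $\mathfrak C$ alone has no bound in terms of $\mu$.

## 2. Sources and fringe visibility

We divide the run into $T$ time slots. The beam in slot $t$ is a mode with annihilation operator $\hat b_t$ and photon number $\hat n_t$. The total photon number is $\hat N$, with mean $N$.

The source is any system with an excitation number $\hat h$ whose eigenvalues are non-negative integers, of arbitrary degeneracy. It comprises everything that is retained from one slot to the next, including the field, the atoms and any control system. Its initial density operator commutes with $\hat h$. Two unitary interactions, each conserving the total excitation number, occur in each slot:

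(i) The source interacts with a fresh reservoir, whose state commutes with the reservoir's own integer-valued excitation number. This accounts for pumping, loss and internal processing.

(ii) The source interacts with the mode $\hat b_t$, which is initially in the vacuum state.

The interactions are otherwise arbitrary and may vary with $t$. Our bounds do not depend on $T$, so they also apply to continuous-time models obtained as limits of such sequences.

Let $\hat h_t$ be the number stored just before (ii). We use two measures of the stored energy,

$$\mu=\max_t\langle\hat h_t\rangle,\qquad \tilde\mu=\frac1N\sum_t\langle\hat n_t\hat h_t\rangle .\tag{3}$$

The second is the mean number stored at the moment when a photon leaves. A source that is dark in almost all runs can have arbitrarily small $\mu$. When bounding $\mu$ we therefore suppose that, for some $g$ and all $s,t$,

$$\langle\hat b_s^\dagger\hat b_t^\dagger\hat b_t\hat b_s\rangle\le g\,\langle\hat n_s\rangle\langle\hat n_t\rangle .\tag{4}$$

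Poissonian light has $g=1$ and thermal light has $g=2$. No such condition will be needed for $\tilde\mu$.

Now let beams $a$ and $b$ from independent sources meet at a 50:50 beam splitter with a detector in each output. Write $G_a$ and $G_b$ for the matrices $\langle\hat a_s^\dagger\hat a_t\rangle$ and $\langle\hat b_s^\dagger\hat b_t\rangle$, and define

$$V^2=\frac{{\rm Tr}(G_aG_b)}{N_aN_b}.\tag{5}$$

For classical beams of equal constant amplitude, this is the mean square contrast of the fringe integrated over the run.

In general the difference of the two total counts is $\sum_t(e^{i\gamma}\hat a_t^\dagger\hat b_t+{\rm h.c.})$, where $\gamma$ is fixed by the path difference. Since neither beam has optical coherences, its mean square is $2V^2N_aN_b+N_a+N_b$. The sum of the counts is $\hat N_a+\hat N_b$. It follows that the mean numbers of photon pairs registered by different detectors and by the same detector are in the ratio

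$$\frac{P_{12}}{P_{11}}=\frac{w+2(1-V^2)N_aN_b}{w+2(1+V^2)N_aN_b},\tag{6}$$

where $w=\langle\hat N_a(\hat N_a-1)\rangle+\langle\hat N_b(\hat N_b-1)\rangle$. For two similar unpumped cavities $V=1$, and (6) reduces to equation (27) of [2]. Expression (6) holds for pumped sources and runs of any length.

The largest eigenvalue of $G_b$ is the coherence $\mathfrak C_b$. Hence

$$V^2\le\mathfrak C_b/N_b,\tag{7}$$

whatever the other source may be, while two identical sources have $V\ge\mathfrak C/N$. It is thus enough to ask how large a fraction of its photons one source can put into a single mode.

## 3. Preparation of a long coherent beam

A single phase reference of bounded energy wears out with use [9]. We avoid this by using each reference only twice, to make two further references. The copying is done with the number-shift operators used by Åberg [10], and the hierarchy of time scales resembles that of [8].

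Let $N\ge2$, $J=\lceil\log_2N\rceil$ and $\alpha^2=N/2^J\le1$. The source consists of oscillators $A_0,\dots,A_J$, all initially empty. For an integer $R\geq1$ we take the amplitudes of a phase-optimised state [11],

$$\chi_r=\sqrt{\frac2{R+2}}\,\sin\frac{\pi(r+1)}{R+2},\qquad 0\le r\le R,$$

with $\chi_r=0$ otherwise. They satisfy $\sum_r\chi_r^2=1$ and

$$\sum_r\chi_r\chi_{r+1}=\cos\frac{\pi}{R+2}\equiv\kappa .\tag{8}$$

To copy from $A_j$ to $A_{j+1}$, where $j+1<J$, the pump loads the empty $A_{j+1}$ with exactly $R$ quanta. We then apply

$$|k\rangle_j|R\rangle_{j+1}\to\sum_r\chi_r|k+r\rangle_j|R-r\rangle_{j+1}.\tag{9}$$

To copy from $A_{J-1}$ to $A_J$, put $v_n=\langle n|\alpha\rangle$, with $v_n=0$ for $n<0$. The pump loads $A_J$ with $\ell$ quanta, where $\ell$ is chosen with probability $q_\ell=\sum_r\chi_r^2v_{\ell-r}^2$. We then apply

$$|k\rangle_{J-1}|\ell\rangle_J\to q_\ell^{-1/2}\sum_r\chi_rv_{\ell-r}|k+r\rangle_{J-1}|\ell-r\rangle_J\tag{10}$$

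and empty $A_J$ into the next slot of the beam. For given $R$ or $\ell$, each map is a number-conserving isometry and so extends to a number-conserving unitary operator.

The schedule starts from $A_0$. Each $A_j$ with $j<J$ makes one copy, waits until that copy has finished its work, makes a second copy and is then emptied into a reservoir. The $2^J$ pulses are thus the leaves of a binary tree. Only number states are supplied by the pump, so in the sense of [2] no coherent state is ever prepared. Each $A_j$ with $j<J$ holds at most $3R$ quanta, and so

$$\hat h_t\le3RJ+\hat n_t .\tag{11}$$

To find the state of the beam, extend the number states of $A_0,\dots,A_{J-1}$ formally to negative integers. These states are never reached, so nothing is changed. The shift $|k\rangle\to|k+1\rangle$ is now unitary, with eigenstates $|\theta\rangle\propto\sum_ke^{ik\theta}|k\rangle$ and eigenvalues $e^{-i\theta}$. Once an oscillator has been made, it is acted on only by powers of this shift until it is discarded. We may therefore calculate as if its phase had been measured as soon as it was made.

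The phase of $A_0$ is uniformly distributed. If $A_j$ has phase $\theta$, then (9) leaves $A_{j+1}$ in the state $\sum_r\chi_re^{-ir\theta}|R-r\rangle$. The phase of this state is $\theta+\xi$, where $\xi$ has the even probability density

$$p(\xi)=\frac1{2\pi}\Big|\sum_r\chi_re^{ir\xi}\Big|^2,\qquad\langle e^{i\xi}\rangle=\kappa .$$

Similarly (10), averaged over $\ell$, gives a pulse with density matrix

$$\rho_{nn'}=v_nv_{n'}e^{i(n-n')\theta}\sum_\ell\chi_{\ell-n}\chi_{\ell-n'}=v_nv_{n'}\int p(\xi)\,e^{i(n-n')(\theta+\xi)}d\xi .\tag{12}$$

This is the coherent state $|\alpha e^{i(\theta+\xi)}\rangle$ averaged over $\xi$.

The whole beam is therefore exactly a mixture of states $\bigotimes_t|\alpha e^{i\varphi_t}\rangle$. Here $\varphi_t$ is the phase of $A_0$ plus the independent errors $\xi$ on the $J$ branches leading to pulse $t$. The photocounts are independent and Poissonian, so $g=1$. Any difference $\varphi_s-\varphi_t$ contains at most $2J$ errors, which gives

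$$\langle\hat b_s^\dagger\hat b_t\rangle\ge\alpha^2\kappa^{2J}\tag{13}$$

for all $s$ and $t$. Two such sources have $V^2\ge\kappa^{4J}\ge1-2\pi^2J/(R+2)^2$. Choosing $R=\lceil\pi\sqrt{2J/\varepsilon}\,\rceil-2$ and using (11), we obtain

$$V^2\ge1-\varepsilon,\qquad \mu,\tilde\mu\le3RJ+2\le\frac{3\sqrt2\,\pi J^{3/2}}{\sqrt\varepsilon}.\tag{14}$$

This is the upper bound in (1).

The source can also be made stationary. After each tree, insert with probability $1/2$ one pulse of independent random phase, and then start a new tree. The possible cycle lengths $2^J$ and $2^J+1$ are coprime, so there is a unique long-time limit, invariant under shifts by one slot. In this limit two slots less than $2^J$ apart belong to the same tree with probability $(2^J-|s-t|)/(2^J+\frac12)$. Within any window of $T$ slots, the right side of (13) is then reduced by a factor no smaller than $1-T/2^J$. Take $T=\lceil N\rceil$, $\alpha^2=N/T$ and $J=\lceil\log_2(4T/\varepsilon)\rceil$, and replace $\varepsilon$ by $\varepsilon/2$ in $R$. This again gives $V^2\ge1-\varepsilon$, with $\mu$ of the order (1) when $N\ge\varepsilon^{-2}$.

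## 4. Limit for an arbitrary source

We now prove the converse. *Suppose that some mode of the beam contains at least $fN$ photons on average, where $0<f<1$. Put $\lambda=\ln(1/f)$, and let $J$ be any positive integer with $4^J\le f(1-f)N$. Then every source of Section 2 satisfies*

$$\tilde\mu\ge f\left(\frac{J^{3/2}}{312\sqrt\lambda}-\frac J8\right),\tag{15}$$

*and, if its beam obeys (4),*

$$\mu\ge\frac{f^2}{g+1}\left(\frac{J^{3/2}}{1867\sqrt\lambda}-\frac J{32}\right).\tag{16}$$

By (7) we can take $f=1-\varepsilon$. Under the conditions stated for (1), we have $\lambda\asymp\varepsilon$ and can choose $J\asymp\ln N$. Thus (16) completes the proof of (1). Inequality (15) gives the same law for $\tilde\mu$ with no condition on the photon statistics.

The physical reason for the bound is that a stable phase requires an uncertain stored number on each of $J$ time scales. As the store can never become negative, these uncertainties add linearly.

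A similar accumulation occurs in the classical problem of publishing running totals privately. There the binary tree method [12] has recently been proved optimal, with the same power $3/2$, by Bairaktari *et al.* [13]; see also Harrison and Leeman [14]. Their proofs also use telescoping sums along a tree, in [13] of running extrema and in [14] on a four-way tree. The step particular to light is the number–phase inequality (21) below, which takes the place of the privacy condition.

*4.1. The stored number as a function of the photocounts*

We purify the initial states by keeping a record of which number eigenstates were prepared, and call the final state of everything $|\Psi\rangle$. Let $\hat P_t$ be the initial number in the source plus the net number supplied by the first $t$ reservoirs. The $\hat P_t$ act only on the reservoirs and records, and commute with each other. Conservation of excitations gives

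$$\hat h_t=\hat P_t-\sum_{s<t}\hat n_s\ \ge\ \hat n_t .\tag{17}$$

Later interactions do not affect these operators, so their joint statistics can be found from $|\Psi\rangle$.

Write the populated mode as $\hat B=\sum_tu_t\hat b_t$. By redefining phases we can take $u_t\ge0$, and by continuity it suffices to treat $u_t>0$. Divide $[0,1)$ into consecutive intervals of lengths $u_t^2$. We regard $\hat b_t$ as the uniform mode of a continuum field $\hat b(x)$ on the $t$-th interval, with all other modes in the vacuum state. Then $\hat B=\int_0^1\hat b(x)dx$.

Let $\hat N_I$ be the photon number in an interval $I$. For $x$ in slot $t$ define

$$\hat h(x)=\hat P_t-\hat N_{[0,x]} .\tag{18}$$

From (17), $0\le\hat h(x)\le\hat h_t$ in the state $|\Psi\rangle$. All these operators are diagonal in the photon positions and reservoir numbers, so we can define

$$\hat m_I=\min_{x\in I}\hat h(x).$$

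*4.2. Accumulation over time scales*

At level $j$ we divide $[0,1)$ into $4^j$ equal half-open intervals. Each has a uniform mode $\hat c_I=|I|^{-1/2}\int_I\hat b(x)dx$. Let $F_jN$ be the total mean photon number in the uniform modes of level $j$. Each such mode is a combination of modes of the next level, so

$$f\le F_0\le F_1\le\dots\le1 .$$

We measure the noise on scale $j$ by

$$\delta_j^2=\frac{F_{j+1}-F_j+4^j/(2N)}{F_{j+1}} .\tag{19}$$

Using $1-x\le\ln(1/x)$, we find

$$\sum_{j<J}\delta_j^2\le\ln\frac{F_J}{F_0}+\frac{4^J}{6fN}\le\frac{7\lambda}6 .$$

Hölder's inequality then gives

$$\sum_{j<J}\frac1{\delta_j}\ge\frac{J^{3/2}}{\sqrt{7\lambda/6}} .\tag{20}$$

For an interval $I'$ of level $j+1$ contained in the interval $I$ of level $j$, define the gap $\hat\Gamma_{I'}=\hat m_{I'}-\hat m_I$. Its values are non-negative integers. We show in Appendix A that, for each integer $L\ge1$,

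$$W_j(L)\equiv\sum_{I'}\big\langle\hat N_{I'}\,[\hat\Gamma_{I'}\ge L]\big\rangle\ \ge\ fN\left(\tfrac14-9L\delta_j\right)_+ .\tag{21}$$

Here the sum is over level $j+1$, a condition in square brackets denotes the corresponding projector, and $x_+=\max(x,0)$.

Now put $M_j=N^{-1}\sum_I\langle\hat N_I\hat m_I\rangle$, summed over level $j$. We have $M_0\ge0$. Also $M_J\le\tilde\mu$, because $\hat m_I\le\hat h_t$ whenever $I$ meets slot $t$. The increments are

$$M_{j+1}-M_j=\frac1N\sum_{L\ge1}W_j(L)\ge f\left(\frac1{288\,\delta_j}-\frac18\right).\tag{22}$$

We have used $\sum_{L\ge1}\phi(L)\ge\int_0^\infty\phi(x)dx-\phi(0)/2$, which holds for non-negative integrable convex $\phi$. Summing (22) over $j<J$ and using (20) gives (15).

For (16), write $N_I=\langle\hat N_I\rangle$ and put $M'_j=N^{-1}\sum_IN_I\langle\hat m_I\rangle$, so that $0\le M_j'\le\mu$. Condition (4) implies $\langle\hat N_I^2\rangle\le gN_I^2+N_I$. Let $p_{I'}(L)$ be the probability that $\hat\Gamma_{I'}\ge L$. Two applications of the Cauchy–Schwarz inequality give

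$$W_j(L)^2\le(gN+4^{j+1})\sum_{I'}N_{I'}p_{I'}(L).$$

As $4^{j+1}\le N$, it follows that

$$M'_{j+1}-M'_j=\frac1N\sum_{L\ge1}\sum_{I'}N_{I'}p_{I'}(L)\ge\frac{f^2}{g+1}\sum_{L\ge1}\left(\tfrac14-9L\delta_j\right)_+^2\ge\frac{f^2}{g+1}\left(\frac1{1728\,\delta_j}-\frac1{32}\right).$$

Summing over $j<J$ gives (16).

## 5. Limit for a coherent state source

We call a source a *coherent state source* if it consists of oscillators with total photon number $\hat h$ and if, after every emission, the joint state of these oscillators and the beam is a mixture of products of coherent states. Beam splitters, linear losses and phase-insensitive linear amplifiers all preserve this property. In particular, the cascades of [8] are described by classical stochastic amplitudes and belong to this class, with $g=2$.

In Appendix B we prove the following. *If the beam from a coherent state source obeys (4) and has at least $(1-\varepsilon)N$ photons on average in one mode, where $0<\varepsilon<1$ and $\varepsilon N\ge1$, then*

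$$\sqrt{8\mu}+1\ \ge\ \frac{(1-\varepsilon)^{3/2}\ln(\varepsilon N)}{\pi\sqrt{(g+1)\varepsilon}} .\tag{23}$$

With (7), this gives the lower bound in (2).

To attain it, we use the tree of Section 3 with a different copying process. Start $A_0$ in a phase-averaged coherent state with mean photon number $n_0$. Each oscillator passes half of its light to its first copy and the remainder to its second. Each copy is amplified with power gain 2 by a quantum-limited amplifier [15], whose inverted medium serves as the reservoir.

Every generation then restores the coherent amplitude and adds independent Gaussian noise of one photon. The pulses have

$$\langle\hat n_t\rangle=n_0+J,\qquad\langle\hat b_s^\dagger\hat b_t\rangle\ge n_0,\qquad g\le2 .$$

Taking $n_0+J=2J/\varepsilon$ gives $V^2\ge(1-\varepsilon/2)^2\ge1-\varepsilon$ and $\mu\le2J(J+1)/\varepsilon$. With $J=\lceil\log_2N\rceil$, each pulse can be attenuated before emission to make the total exactly $N$ without changing $V$. This completes the proof of (2).

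## 6. Consequences for observations

*6.1. Coherence at fixed stored energy*

One might expect the value $e^{4\mu}$ of [8] to be near an ultimate limit for $\mathfrak C$. In fact there is no such limit.

With probability $p_0$, run the source of Section 3 with $\varepsilon=1/2$. Otherwise emit pulses of the same amplitude with independent random phases, which requires storing only the pulse about to leave. In either case the intensity is constant and the counts are exactly Poissonian. From (11) and (13), $\mu\le1+3RJp_0$ and $\mathfrak C\ge p_0N/\sqrt2$. The choice $p_0=1/(3RJ)$ gives

$$\mu\le2,\qquad\mathfrak C\ge\frac{N}{27\lceil\log_2N\rceil^{3/2}} ,\tag{24}$$

which grows without bound. The stationary version, with an independent choice for each tree, has the same property.

This source gives very poor fringes. It shows that, once phase diffusion is not assumed, a limit in terms of $\mu$ must also involve the fraction of the light that is coherent.

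*6.2. Testing the coherent state description*

The quantities $N$, $g$ and $V$ can all be obtained from photocounts, the last through (6). Suppose that $\mu$ is also known and that (23) is violated with $\varepsilon=1-V^2$. Then the source and its beam cannot have been in a mixture of coherent states throughout the run. By (1) and (2), the source of Section 3 gives such a violation for sufficiently large $N$, by a factor in $\mu$ of order $\sqrt{(\ln N)/\varepsilon}$.

This is consistent with the point stressed in [2], that measurements cannot distinguish two compositions of the same density operator. The beam (12) does have a coherent state composition, and no measurement on the beam alone can refute it. What the test excludes is the extension of that description to the interior of any source storing so little energy.

## Conclusion

We have extended the two-laser interference of Mølmer [1] and of Pegg and Jeffers [2] to pumped sources and runs of arbitrary length, and have found the energy that must be stored to sustain it. This grows as $(\ln N)^{3/2}/\sqrt\varepsilon$ for the best source allowed by quantum mechanics, and as $(\ln N)^2/\varepsilon$ for the best source describable by coherent states. Both laws are proved in both directions.

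The numerical constants have not been optimised and are far apart. In particular, (15) is informative only when $J/\lambda$ exceeds about 1500. The sharp constants remain open, as does the range $\varepsilon<N^{-1/2}$, where our upper and lower bounds need not match. The constructions also assume ideal operations and lossless storage for the length of the run, so they establish what is possible in principle and are not experimental designs.

## Appendix A

*Derivation of inequality (21)*

Fix an interval $I$ of level $j$. Call its quarters $I_1,\dots,I_4$ in time order, with uniform modes $\hat c_1,\dots,\hat c_4$, so that $\hat c_I=\frac12\sum_k\hat c_k$. Define

$$\nu_I=\sum_k\langle\hat c_k^\dagger\hat c_k\rangle,\qquad D_I=\nu_I-\langle\hat c_I^\dagger\hat c_I\rangle=\sum_k\big\|(\hat c_k-\tfrac12\hat c_I)\Psi\big\|^2 .$$

Summed over level $j$, these give $F_{j+1}N$ and $(F_{j+1}-F_j)N$ respectively.

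Consider the integer-valued operator $\hat X=\hat m_{I_1}-\hat m_{I_3}$. By (18), adding a photon at $y$ lowers $\hat h(x)$ by one for $x\ge y$ and leaves it unchanged for $x<y$. It therefore raises $\hat X$ by exactly one if $y\in I_2$, leaves $\hat X$ unchanged if $y\in I_4$, and raises it by zero or one if $y$ is in $I_1$ or $I_3$. For the projectors $\hat\Theta_z=[\hat X\ge z]$, with $z$ an integer, this means

$$\hat\Theta_z\hat c_2=\hat c_2\hat\Theta_{z+1},\qquad\hat\Theta_z\hat c_4=\hat c_4\hat\Theta_z .\tag{A.1}$$

We first show that $\hat X$ cannot be concentrated on any one value. Put $\hat Z=\hat c_2^\dagger\hat c_2-\hat c_4^\dagger\hat c_4$, which commutes with $\hat X$. From (A.1),

$$\big\|[\hat X=z]\hat c_4\Psi\big\|^2=\Big(\|\hat\Theta_z\hat c_4\Psi\|^2-\|\hat\Theta_z\hat c_2\Psi\|^2\Big)+\langle\hat\Theta_{z+1}\hat Z\rangle .\tag{A.2}$$

Introduce the modes $\hat c_\pm=(\hat c_2\pm\hat c_4)/\sqrt2$, with number operators $\hat n_\pm$. We have $\langle\hat n_++\hat n_-\rangle\le\nu_I$. Since $\hat c_-$ is orthogonal to $\hat c_I$, we also have $\langle\hat n_-\rangle\le D_I$. The first term of (A.2) equals $-2\,{\rm Re}\langle\hat c_+^\dagger\hat\Theta_z\hat c_-\rangle$ and so is at most $2\sqrt{\nu_ID_I}$.

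For the second term, $\hat Z=\hat c_+^\dagger\hat c_-+\hat c_-^\dagger\hat c_+$. The inequality $(\hat O+\hat O^\dagger)^2\le2(\hat O^\dagger\hat O+\hat O\hat O^\dagger)$ gives

$$\hat Z^2\le4\hat n_+\hat n_-+2(\hat n_++\hat n_-)\le4(\hat n_++\hat n_-)(\hat n_-+\tfrac12).$$

The square root is operator monotone. Applying it, and then the Cauchy–Schwarz inequality, we find $\langle\hat\Theta_{z+1}\hat Z\rangle\le\langle|\hat Z|\rangle\le2\sqrt{\nu_I(D_I+\frac12)}$. Hence

$$\big\|[\hat X=z]\hat c_4\Psi\big\|^2\le4\sqrt{\nu_I(D_I+\tfrac12)} .\tag{A.3}$$

Now define the complementary projectors

$$\hat\Pi_+=[\hat X\ge L],\qquad\hat\Pi_-=[\hat X\le-L-1],\qquad\hat\Pi_0=[-L\le\hat X\le L-1].$$

The last covers $2L$ values. Summing (A.3) over these values and over level $j$, and using Cauchy–Schwarz with (19), gives

$$\sum_I\|\hat\Pi_0\hat c_4\Psi\|^2\le8L\,\delta_jF_{j+1}N .\tag{A.4}$$

We next relate $\hat\Pi_\pm$ to the gaps. Since $\hat m_I$ is no larger than $\hat m_{I_1}$ or $\hat m_{I_3}$, we have $\hat\Gamma_{I_1}\ge\hat X$ and $\hat\Gamma_{I_3}\ge-\hat X$. If $\hat X\ge L$ after a photon has been removed from $I_1$, then $\hat X\ge L$ before its removal. If $\hat X\le-L-1$ after a photon has been removed from $I_3$, then $\hat X\le-L$ before. Therefore

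$$\big\langle\hat N_{I_1}[\hat\Gamma_{I_1}\ge L]\big\rangle\ge\int_{I_1}\|\hat\Pi_+\hat b(y)\Psi\|^2dy\ge\|\hat\Pi_+\hat c_1\Psi\|^2 ,$$

and likewise $\langle\hat N_{I_3}[\hat\Gamma_{I_3}\ge L]\rangle\ge\|\hat\Pi_-\hat c_3\Psi\|^2$.

The vector

$$\Phi_I=\hat\Pi_+\hat c_1\Psi+\hat\Pi_-\hat c_3\Psi+\hat\Pi_0\hat c_4\Psi$$

is a sum of three orthogonal terms. With (A.4), we thus obtain

$$\sum_I\|\Phi_I\|^2\le W_j(L)+8L\,\delta_jF_{j+1}N .\tag{A.5}$$

On the other hand, $\|\Phi_I-\frac12\hat c_I\Psi\|^2\le D_I$. We may assume $\delta_j<1/4$, since (21) is otherwise trivial. The triangle inequality and (19) give

$$\Big(\sum_I\|\Phi_I\|^2\Big)^{1/2}\ge\tfrac12\sqrt{F_jN}-\sqrt{(F_{j+1}-F_j)N}\ge\sqrt{F_{j+1}N}\Big(\tfrac12\sqrt{1-\delta_j^2}-\delta_j\Big).$$

The last bracket is positive and its square is at least $\frac14-\delta_j$. Combining this with (A.5) yields

$$W_j(L)\ge F_{j+1}N\left(\tfrac14-\delta_j-8L\delta_j\right).$$

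As $L\ge1$, $F_{j+1}\ge f$ and $W_j(L)\ge0$, inequality (21) follows.

## Appendix B

*Derivation of inequality (23)*

We apply the uncertainty relation to an observable that detects a step in the phase of the beam. Related uses of this relation are the phase estimation argument of [6] and the exclusion of long-range order in one dimension by Pitaevskii and Stringari [16]. We use the continuum field of Section 4.1.

Let $\hat A$ be a Hermitian beam operator commuting with $\hat N$, and let $x$ lie in slot $t$. Consider one coherent state component of the source and beam just after emission $t$, with the later reservoirs in number eigenstates. Let $\hat H$ be the number in the source plus the number in the part of slot $t$ beyond $x$. In this component $\hat H$ is Poissonian, so its variance equals its mean.

By the end of the run, conservation of excitations has converted $\hat H$ into $\hat N-\hat N_{[0,x]}$ plus terms acting only on the source and reservoirs. These terms commute with $\hat A$. The uncertainty relation therefore gives

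$$|\langle[\hat N_{[0,x]},\hat A]\rangle|\le2\sqrt{\langle\hat H\rangle\langle\hat A^2\rangle}$$

for this component, where the brackets now denote a commutator. The average of $\langle\hat H\rangle$ over components is at most $\mu$. Averaging with the Cauchy–Schwarz inequality gives, for the actual beam,

$$\big|\langle[\hat N_{[0,x]},\hat A]\rangle\big|\le2\sqrt{\mu\langle\hat A^2\rangle} .\tag{B.1}$$

Put $Q=\lfloor\varepsilon N\rfloor$ and define

$$k_x(y)=2\sum_{n=1}^Q\sin2\pi n(x-y),\qquad\hat d_x=\int_0^1k_x(y)\hat b(y)dy .$$

Then $[\hat d_x,\hat B^\dagger]=0$ and $[\hat d_x,\hat d_x^\dagger]=2Q$. Also $\int_0^1\hat d_x^\dagger\hat d_x\,dx$ is the photon number in the Fourier modes with $0<|n|\le Q$. These are orthogonal to $\hat B$, so their mean population is at most $\varepsilon N$.

We choose

$$\hat A_x=i\hat N^{-1/2}(\hat B^\dagger\hat d_x-\hat d_x^\dagger\hat B),$$

taken to be zero on the vacuum. With $\hat n_B=\hat B^\dagger\hat B$,

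$$\hat A_x^2\le2\hat N^{-1}\big\{\hat n_B(\hat d_x^\dagger\hat d_x+2Q)+(\hat n_B+1)\hat d_x^\dagger\hat d_x\big\}\le4(\hat d_x^\dagger\hat d_x+Q).$$

The second step holds because $\hat n_B+1\le\hat N$ whenever the mode $\hat d_x$ is occupied. Thus

$$\int_0^1\langle\hat A_x^2\rangle dx\le8\varepsilon N .\tag{B.2}$$

The commutator in (B.1) is $i\hat N^{-1/2}(\hat Y_x+\hat Y_x^\dagger)$, where

$$\hat Y_x=\hat B_x^\dagger\hat d_x-\hat B^\dagger\int_0^xk_x(y)\hat b(y)dy,\qquad\hat B_x=\int_0^x\hat b(y)dy .$$

Integrating over $x$ gives

$$\int_0^1\hat Y_xdx=-\frac{H_Q}\pi\hat n_B+\hat B^\dagger\hat e+\int_0^1\hat B_x^\dagger\hat d_xdx ,\tag{B.3}$$

where $H_Q=\sum_{n=1}^Q1/n\ge\ln(\varepsilon N)$ and

$$\hat e=\int_0^1\sum_{n=1}^Q\frac{\cos2\pi ny}{\pi n}\,\hat b(y)dy .$$

The mode function of $\hat e$ is orthogonal to that of $\hat B$ and has squared norm at most $1/12$. Hence $|\langle\hat N^{-1/2}\hat B^\dagger\hat e\rangle|\le\sqrt{\varepsilon N/12}$. Since $\hat B_x^\dagger\hat B_x\le x\hat N$, we also have

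$$\int_0^1\big|\langle\hat N^{-1/2}\hat B_x^\dagger\hat d_x\rangle\big|dx\le\int_0^1\sqrt{x\langle\hat d_x^\dagger\hat d_x\rangle}\,dx\le\sqrt{\varepsilon N/2} .$$

These two contributions total less than $\sqrt{\varepsilon N}$.

For the first term of (B.3), condition (4) and $N\ge1$ give $\langle\hat n_B\hat N\rangle\le\langle\hat N^2\rangle\le(g+1)N^2$. Hölder's inequality then yields

$$\langle\hat N^{-1/2}\hat n_B\rangle\ge\frac{\langle\hat n_B\rangle^{3/2}}{\langle\hat n_B\hat N\rangle^{1/2}}\ge(1-\varepsilon)^{3/2}\sqrt{\frac N{g+1}} .$$

Integrating (B.1) over $x$ and using (B.2), we obtain

$$\frac{\ln(\varepsilon N)}\pi(1-\varepsilon)^{3/2}\sqrt{\frac N{g+1}}-\sqrt{\varepsilon N}\le\sqrt{8\mu\varepsilon N} .$$

Division by $\sqrt{\varepsilon N}$ gives (23).

## References

[1] Mølmer, K., 1997, *Phys. Rev. A*, **55**, 3195.

[2] Pegg, D. T., and Jeffers, J., 2005, Quantum nature of laser light, *J. Mod. Opt.*, **52**, 1835.

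[3] Sanders, B. C., Bartlett, S. D., Rudolph, T., and Knight, P. L., 2003, *Phys. Rev. A*, **68**, 042329.

[4] Cable, H., Knight, P. L., and Rudolph, T., 2005, *Phys. Rev. A*, **71**, 042107.

[5] Pegg, D. T., 2009, *Phys. Rev. A*, **79**, 053837.

[6] Baker, T. J., Saadatmand, S. N., Berry, D. W., and Wiseman, H. M., 2021, *Nature Phys.*, **17**, 179.

[7] Ostrowski, L. A., Baker, T. J., Saadatmand, S. N., and Wiseman, H. M., 2022, arXiv:2208.14081.

[8] Ostrowski, L. A., Pantaleoni, G., Wiseman, H. M., and Berry, D. W., 2026, Cascading amplifiers can create exponentially large coherence, arXiv:2607.28716.

[9] Bartlett, S. D., Rudolph, T., Spekkens, R. W., and Turner, P. S., 2006, *New J. Phys.*, **8**, 58.

[10] Åberg, J., 2014, *Phys. Rev. Lett.*, **113**, 150402.

[11] Summy, G. S., and Pegg, D. T., 1990, *Opt. Commun.*, **77**, 75.

[12] Dwork, C., Naor, M., Pitassi, T., and Rothblum, G. N., 2010, *Proc. 42nd ACM Symposium on Theory of Computing*, p. 715; Chan, T.-H. H., Shi, E., and Song, D., 2011, *ACM Trans. Inf. Syst. Secur.*, **14**, 26.

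[13] Bairaktari, K., Dahl, M. E., and Larsen, K. G., 2026, arXiv:2607.00876.

[14] Harrison, C., and Leeman, E., 2026, arXiv:2609.17650.

[15] Caves, C. M., 1982, *Phys. Rev. D*, **26**, 1817.

[16] Pitaevskii, L., and Stringari, S., 1991, *J. Low Temp. Phys.*, **85**, 377.
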